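\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal D^{1,2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Spectral asymptotics for the Brezis--Nirenberg problem]
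{A short proof of the spectral asymptotics for concentrating solutions
to the Brezis--Nirenberg problem in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $m$-bubble solutions of
\[
-\Delta u=u^3+\ep u,\quad u>0\quad\text{in }\Om,\qquad
u=0\quad\text{on }\partial\Om,
\]
on a smooth bounded domain $\Om\subset\R^4$ as $\ep\to0$.
Cingolani, Yang and Zhao recently found the asymptotics of the first
$6m$ eigenpairs of the linearized problem and deduced a formula for the
Morse index. We give a short proof of these results in full, under a
weaker assumption on the remainder. The proof applies a resolvent once
to cut-off derivatives of the solution. An exact identity then yields
the degenerate dilation mode, with no Lyapunov--Schmidt reduction and
no expansion of the energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
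On a smooth bounded domain $\Om\subset\R^N$, the Brezis--Nirenberg
problem asks for solutions of
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=u^{\frac{N+2}{N-2}}+\ep u,\quad u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
For $N\ge4$, Brezis and Nirenberg \cite{BN} found a solution for every
$\ep$ between $0$ and the first Dirichlet eigenvalue. On star-shaped
domains there is none for $\ep=0$, by Poho\v zaev's identity \cite{Po},
so compactness can fail as $\ep\to0$. Han \cite{Han} and Rey \cite{Rey}
described concentration at one point. Musso and Pistoia \cite{MP}
obtained solutions with several peaks for $N\ge5$, and K\"onig and
Laurain \cite{KL} analyzed general blow-up sequences for $N\ge4$.
For $N=4$ the widths of the peaks are exponentially small in $1/\ep$.
In this dimension the constructions are due to Pistoia and Rocci
\cite{PR} for one peak, and to Pistoia, Rago and Vaira \cite{PRV} for
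several.

The Morse index of such a solution depends on a cluster of eigenvalues
produced by the translations and dilations of its peaks. For the
slightly subcritical equation the index was computed by Bahri, Li and
Rey \cite{BLR}. The individual eigenpairs were then described by Grossi
and Pacella \cite{GP} for one peak, and by Choi, Kim and Lee \cite{CKL}
for several. Takahashi \cite{Ta} treated single peaks of \eqref{BN} in
higher dimensions. Yang and Zhao \cite{YZ} treated several peaks with a
perturbation $\ep u^q$, but their expansions exclude $N=4$, $q=1$.
That case was settled by Cingolani, Yang and Zhao \cite{CYZ}. They
discovered that the eigenvalues near $1$ split at three different
orders, because the common dilation of all peaks is degenerate to
leading order.

The proof in \cite{CYZ} is the only one we know. It combines the method
of \cite{CKL,YZ} with a Lyapunov--Schmidt reduction of class $C^2$ in
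the widths and with estimates in weighted supremum norms. Our aim is to
prove the same theorems without either of these additions. We quote
only standard linear elliptic estimates and the spectrum of a single
bubble. No result of \cite{CKL,CYZ,YZ} is used.

\subsection{Main results}
From now on $N=4$, and the notation follows \cite{CYZ}. The Dirichlet
Green function, the Robin function and the bubbles are
\[
G(x,y)=\frac1{4\pi^2|x-y|^2}-H(x,y),\qquad \tau(x)=H(x,x),\qquad
U_{\delta,\xi}(x)=\frac{2\sqrt2\,\delta}{\delta^2+|x-\xi|^2}.
\]
Put $U=U_{1,0}$, $Z_0=-U-y\cdot\nabla U$ and $Z_k=-\partial_kU$ for
$1\le k\le4$. We need the constants
\[
c_3=\int_{\R^4}U^3=8\sqrt2\,\pi^2,\qquad
g_0=3\int_{\R^4}U^4=32\pi^2,\qquad g_1=\frac{g_0}5,
\]
which satisfy $c_3^2=128\pi^4=4\pi^2g_0=20\pi^2g_1$.

For distinct points $\bm\xi=(\xi_1,\dots,\xi_m)$ of $\Om$, let
$M(\bm\xi)$ be the matrix with entries $M_{ii}=\tau(\xi_i)$ and
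$M_{ij}=-G(\xi_i,\xi_j)$ for $i\ne j$. By the Perron--Frobenius theorem
its least eigenvalue $\Lambda(\bm\xi)$ is simple and has a positive
eigenvector. Fix a configuration $\bm\xi^0$ and write $M=M(\bm\xi^0)$
and $\Lambda=\Lambda(\bm\xi^0)$. Let $t$ be the positive unit vector
with $Mt=\Lambda t$. We also write $G_i=G(\cdot,\xi_i^0)$ and
$\Om'=\Om\setminus\{\xi_1^0,\dots,\xi_m^0\}$.

Let $u=u_\ep$ be a family of solutions of \eqref{BN}. The dependence on
$\ep$ is usually left out of the notation. We assume that there are
widths $\delta_i>0$ and centers $\xi_i\in\Om$ such that, with
$U_i=U_{\delta_i,\xi_i}$ and $\rho=(\sum_i\delta_i^2)^{1/2}$,
\begin{gather}
\Big\|u-\sum_{i=1}^mU_i\Big\|_{L^4(\Om)}\le C\rho,\label{H1}\\
\xi_i\to\xi_i^0,\qquad \frac{\delta_i}\rho\to t_i,\qquad
\ep\log\rho^{-1}\to8\pi^2\Lambda>0\qquad\text{as }\ep\to0.\label{H2}
\end{gather}
These assumptions are in force throughout. In \cite{CYZ} one assumes
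\eqref{H2} and $u=\sum_iPU_i+\phi$, where $P$ is the projection onto
$H^1_0(\Om)$ and $\phi$ satisfies
$\|\phi\|_{H^1_0}\le C(\ep\rho+\rho^2)$ and $5m$ orthogonality
conditions. This implies \eqref{H1}, since $0\le U_i-PU_i\le C\rho$ by
the maximum principle.

Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of
\begin{equation}\label{EP}
-\Delta w=\mu(3u^2+\ep)w\quad\text{in }\Om,\qquad w\in H^1_0(\Om).
\end{equation}
Take eigenfunctions $w_\ell$ that are orthonormal for
$D(f,g)=\int_\Om(3u^2+\ep)fg$, and put
$v_\ell=w_\ell/\|w_\ell\|_\infty$. Functions in $H^1_0(\Om)$ are
extended by zero and rescaled by
\[
f^{(i)}(y)=\delta_if(\xi_i+\delta_iy),
\]
which is an isometry into $\cD(\R^4)$. Call a sequence $\ep\to0$
\emph{admissible} if $w_\ell^{(i)}$ converges weakly in $\cD(\R^4)$ for
all $\ell\le6m$ and all $i$. By Lemma~\ref{L:spectrum}, every sequence
has an admissible subsequence. Below, assertions about eigenfunctions
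hold along each admissible sequence, and assertions about eigenvalues
hold for the whole family.

We begin with the lowest $m$ eigenvalues. Define
\[
D_t=\diag(t_1,\dots,t_m),\qquad \cN=M-\Lambda I_m,\qquad
\cS=D_t\cN D_t,\qquad \cA_1=\cS+\frac{2\Lambda}3D_t^2,
\]
and let $\sigma_1\le\dots\le\sigma_m$ be the eigenvalues of $\cA_1$.

\begin{thm}\label{T1}
We have $\sigma_1>0$ and, for $1\le\ell\le m$,
\[
\mu_\ell=\frac13+4\pi^2\sigma_\ell\rho^2+o(\rho^2).
\]
There are $b_\ell\in\R^m$ with $\cA_1b_\ell=\sigma_\ell b_\ell$ and
$g_0\,b_\ell\cdot b_j=\delta_{\ell j}$ such that
$w_\ell^{(i)}\to b_{\ell,i}U$ weakly in $\cD(\R^4)$ and in
$C^1_\loc(\R^4)$, and
\[
\rho^{-1}w_\ell\to c_3\sum_it_ib_{\ell,i}G_i
\quad\text{in }C^1_\loc(\Om').
\]
\end{thm}

The next $4m$ eigenfunctions look like translations near every peak.

\begin{thm}\label{T2}
For $m+1\le\ell\le5m$ there are numbers $a_{\ell,i,k}$ such that
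\[
v_\ell(\xi_i+\delta_i\,\cdot)\to\sum_{k=1}^4a_{\ell,i,k}Z_k
\quad\text{weakly in }\cD(\R^4)\text{ and in }C^1_\loc(\R^4).
\]
The vectors $d_\ell=(t_ia_{\ell,i,k})_{i,k}$ form an orthogonal basis
of $\R^{4m}$.
\end{thm}

To describe them on $\Om'$, let $\cN^\dagger=(\cN+tt^T)^{-1}-tt^T$.
This matrix vanishes on $t$ and inverts $\cN$ on $t^\perp$. Let $\cP$
be the $m\times4m$ matrix
\[
\cP_{i,(j,h)}=
\begin{cases}
t_j^2\,\partial_{y_h}G(\xi_i^0,\xi_j^0),&i\ne j,\\
-\frac12t_j^2\,\partial_h\tau(\xi_j^0),&i=j.
\end{cases}
\]

\begin{thm}\label{T3}
For $m+1\le\ell\le5m$ we have $t^T\cN^\dagger\cP d_\ell=0$ and
\[
\rho^{-3}v_\ell\to c_3\Big[\sum_i(\cN^\dagger\cP d_\ell)_i\,G_i
+\sum_{i,k}t_i^3a_{\ell,i,k}\,\partial_{y_k}G(\cdot,\xi_i^0)\Big]
\quad\text{in }C^1_\loc(\Om').
\]
\end{thm}

The corresponding eigenvalues are governed by the symmetric matrix
$\cB_4=\cP^T\cN^\dagger\cP+\cQ_4$, where
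\[
(\cQ_4)_{(i,k),(j,h)}=
\begin{cases}
t_i^2t_j^2\,\partial_{x_ky_h}G(\xi_i^0,\xi_j^0),&i\ne j,\\[1mm]
-\frac12t_j^4\,\partial_{kh}\tau(\xi_j^0)
+t_j^3\sum_{n\ne j}t_n\,\partial_{x_kx_h}G(\xi_j^0,\xi_n^0),&i=j.
\end{cases}
\]
Let $\nu_{m+1}\ge\dots\ge\nu_{5m}$ be the eigenvalues of $\cB_4$, and
put $\mathsf D=\diag(t_1I_4,\dots,t_mI_4)$.

\begin{thm}\label{T4}
For $m+1\le\ell\le5m$,
\[
\mu_\ell=1-20\pi^2\nu_\ell\rho^4+o(\rho^4),\qquad
\cB_4d_\ell=\nu_\ell d_\ell.
\]
In addition, $\nabla\Lambda(\bm\xi^0)=0$ and
$\cB_4=-\frac12\mathsf D\,D^2\Lambda(\bm\xi^0)\,\mathsf D$.
\end{thm}

The last group consists of the dilation modes. By Lemma~\ref{L:matrix},
the eigenvalues of $\cS$ can be listed as
$0<\kappa_1\le\dots\le\kappa_{m-1}$, and its kernel is spanned by
$\one=(1,\dots,1)^T$.

\begin{thm}\label{T5}
We have
\begin{align*}
\mu_{5m+1}&=1+\frac5{2m}\,\ep\rho^2+o(\ep\rho^2),\\
\mu_{5m+1+j}&=1+20\pi^2\kappa_j\rho^2+o(\rho^2),\qquad1\le j\le m-1,
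\end{align*}
so these eigenvalues are greater than $1$ for small $\ep$.
For $5m+1\le\ell\le6m$, $w_\ell^{(i)}\to b_{\ell,i}Z_0$ weakly in
$\cD(\R^4)$ and in $C^1_\loc(\R^4)$, where
\[
b_{5m+1}=\pm\frac{\one}{\sqrt{mg_1}},\qquad
\cS b_{5m+1+j}=\kappa_jb_{5m+1+j},\qquad
g_1\,b_\ell\cdot b_{\ell'}=\delta_{\ell\ell'}.
\]
\end{thm}

The Morse index and the nullity of $u$ are
$\ind(u)=\#\{\ell:\mu_\ell<1\}$ and $\nul(u)=\#\{\ell:\mu_\ell=1\}$.

\begin{cor}\label{C6}
Let $n_-$ and $n_0$ be the numbers of negative and of zero eigenvalues
of $D^2\Lambda(\bm\xi^0)$. For small $\ep$,
\[
m+n_-\le\ind(u)\le\ind(u)+\nul(u)\le m+n_-+n_0.
\]
Hence $\nul(u)\le n_0$. If $n_0=0$, then $u$ is nondegenerate and
$\ind(u)=m+n_-$.
\end{cor}

\subsection{Main difficulties and proof strategy}
The main difficulty is that $\cS\one=0$. In the direction $\one$, terms
of size $\rho^2$ and $\ep\rho^2\log\rho^{-1}$ cancel, and one has to
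find what is left at order $\ep\rho^2$. Theorem~\ref{T3} also requires
the coupling of this direction with the translations to be
$o(\ep\rho^3)$. In \cite{CYZ} these facts are Lemmas~4.7 and~5.6, and
both rest on differentiating the Lyapunov--Schmidt correction in the
widths. We work with the given solution only, in three steps.

\medskip
\noindent\textbf{Improved test functions.}
As in \cite{GP,GGOS,CKL}, we start from cut-offs $T$ of $u$ and of its
derivatives. For the cluster at $1$ we replace $T$ by
$Y=(-\Delta-\ep)^{-1}(3u^2T)$, which is one step of the classical
inverse iteration. This improves the residual by a factor $\rho^{1/2}$.
Since $\rho^{1/2}=o(\ep)$, the gain is enough for every statement
above. In particular, Theorem~\ref{T3} follows from an estimate in
$H^1_0(\Om)$. We then project the functions $Y$ onto the spectral
subspace and obtain an interaction matrix $K$. This device is familiar
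from multiple-well problems \cite{HS}, and the same projection is
applied to other test functions in \cite[Lemma~2.3]{CYZ}.

\medskip
\noindent\textbf{An identity for the common dilation.}
We put the cut-off inside a vector field $X$ and take
$T=-X\cdot\nabla u-\frac14(\dv X)u$, the multiplier in identities of
Poho\v zaev type. Then $T$ and $Y$ are both exactly orthogonal to $u^3$
in $L^2(\Om)$. This performs the cancellation before any expansion is
made, and one integration by parts gives both of the facts above
(Lemma~\ref{L:sum}). It also determines the diagonal of the dilation
block of $K$ from the other entries, so the logarithmic terms in that
block never have to be computed.

\medskip
\noindent\textbf{Separation of the modes.}
What remains is a linear system with $5m$ unknowns. A single dichotomy
(Proposition~\ref{P:dich}) separates translations from dilations and
gives all three orders, with no preliminary estimate on the size of
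$\mu_\ell-1$.

\medskip
Section~\ref{S2} contains the basic bounds and the reduction to $K$.
Theorems~\ref{T1}--\ref{T4} are proved in Sections~\ref{S3}--\ref{S6},
and Theorem~\ref{T5} and Corollary~\ref{C6} in Section~\ref{S7}.

\section{Notation and preliminaries}\label{S2}
We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$ and
$\|f\|=\|\nabla f\|_2$. Integrals without a domain are over $\Om$.
Constants do not depend on $\ep$, which is always small. By \eqref{H2},
\begin{equation}\label{small}
\rho^{1/2}=o(\ep).
\end{equation}
Fix $r_0>0$ such that the balls $B_i'=B(\xi_i^0,2r_0)$ have disjoint
closures in $\Om$. Let $B_i=B(\xi_i^0,r_0)$, and fix
$\chi_i\in C_c^\infty(B_i')$ with $\chi_i=1$ on $B_i$. For
$\lambda\in\{\frac13,1\}$ put
\[
L_\lambda=-\Delta-\lambda(3u^2+\ep),\qquad
\cR_\lambda=(-\Delta-\lambda\ep)^{-1},
\]
with Dirichlet boundary conditions. Both operators are symmetric in
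$L^2(\Om)$, and $u=\cR_1(u^3)$.

We use three standard linear facts. The first is the local maximum
principle \cite[Theorems~8.17 and~8.25]{GT}. The other two are
immediate from the global and interior $W^{2,q}$ estimates
\cite[Chapter~9]{GT}.
\begin{itemize}
\item[(E1)] Let $z\in C^2(\overline\Om)$ vanish on $\partial\Om$ and
solve $-\Delta z=Vz$, with $|V|\le AR^{-2}$ on $\Om\cap B(x,R)$. Then
$|z(x)|\le C_AR^{-1}\|z\|_{L^4(\Om\cap B(x,R))}$.
\item[(E2)] For $2\le q<\infty$, the operator
$\cR_\lambda:L^q(\Om)\to W^{2,q}(\Om)$ is bounded uniformly in $\ep$.
For $\varphi\in C_c^\infty(\Om)$, we have
$\cR_\lambda\varphi\to\int G(x,\cdot)\varphi(x)\,dx$ in
$C^1(\overline\Om)$.
\item[(E3)] Let $-\Delta z_\ep=V_\ep z_\ep$ in an open set, with
$V_\ep$ bounded in $L^\infty_\loc$ and $z_\ep$ bounded in $L^2_\loc$.
If $z_\ep$ converges in distributions, then it converges in $C^1_\loc$.
\end{itemize}

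The following observation and its proof are from
\cite[Lemma~2.1]{CYZ}.

\begin{lem}\label{L:matrix}
The matrix $\cS$ is positive semidefinite with kernel $\R\one$, the
matrix $\cA_1$ is positive definite, and $\cN^\dagger\cN+tt^T=I_m$.
\end{lem}

\begin{proof}
Since $\cS$ is symmetric and $\cS\one=D_t\cN t=0$, we have
\[
b^T\cS b=\sum_{i<j}t_it_jG(\xi_i^0,\xi_j^0)(b_i-b_j)^2.
\]
As $G>0$ and $\Lambda>0$, the first two claims follow. The third holds
because $\ker\cN=\R t$.
\end{proof}

\subsection{Pointwise estimates}
Let $r(x)=\rho+\min_i|x-\xi_i|$. This function is $1$-Lipschitz, and
$U_i\le C\rho r^{-2}$.

\begin{lem}\label{L:point}
We have
\begin{equation}\label{decay}
u\le C\rho r^{-2}\quad\text{in }\Om,\qquad
|\nabla^ju|\le C\rho r^{-2-j}\quad\text{in }\textstyle\bigcup_iB_i',
\quad j\le3.
\end{equation}
If $\mu_\ell$ stays bounded, then $|w_\ell|\le C/r$ in $\Om$.
\end{lem}

\begin{proof}
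If $R\le r(x)/2$, then $r\ge r(x)/2$ on $B(x,R)$, and \eqref{H1} gives
\begin{equation}\label{localL4}
\|u\|_{L^4(\Om\cap B(x,R))}\le C\rho\big(R\,r(x)^{-2}+1\big).
\end{equation}
We first bound $Q=\max_{\overline\Om}(ru)$ by the usual point selection
argument (compare \cite{Sc}). Let the maximum be attained at $x$, and
suppose that $Q\ge2$. Put $R=1/u(x)=r(x)/Q$. On $B(x,R)$ we have
$u\le2/R$, and so $u^2+\ep\le5R^{-2}$. By (E1) and \eqref{localL4},
\[
1=R\,u(x)\le C(Q^{-1}+\rho).
\]
Thus $Q\le C$, and therefore $3u^2+\ep\le Cr^{-2}$ in $\Om$.

Now (E1) applies to $u$ and to $w_\ell$ at every $x$, with $R=r(x)/2$.
Together with \eqref{localL4} it gives $u\le C\rho r^{-2}$. Together
with $\|w_\ell\|_4\le C\|w_\ell\|=C\mu_\ell^{1/2}$ it gives
$|w_\ell|\le C/r$. Finally, let $x\in B_i'$ and let $c>0$ be small and
fixed. The function $z(y)=\rho^{-1}r(x)^2u(x+c\,r(x)y)$ is bounded on
the unit ball and solves
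\[
-\Delta z=c^2\rho^2r(x)^{-2}z^3+c^2\ep\, r(x)^2z.
\]
The coefficients are bounded constants, so interior estimates bound the
derivatives of $z$ at $0$.
\end{proof}

In particular $u\le CU_i$ on $B_i'$, and $u\le C\rho$ outside
$\bigcup_iB_i$. From \eqref{H1}, and by integrating \eqref{decay}, we
obtain
\begin{equation}\label{norms}
\begin{gathered}
\|u-U_i\|_{L^4(B_i')}+\|u\|_{4/3}+\ep\|u\|_2\le C\rho,\qquad
\|u^2\|_{8/5}\le C\rho^{1/2},\\
\|U_i\|_{4/3}+\|U_i^2\|_{4/3}+\big\||x-\xi_i|\,U_i^2\big\|_2\le C\rho.
\end{gathered}
\end{equation}
The bound on $\ep\|u\|_2$ uses $\|u\|_2^2\le C\rho^2\log\rho^{-1}$ and
\eqref{H2}.

\begin{lem}\label{L:mass}
If $f_\ep\to f$ in $C(\overline\Om)$, then
\begin{equation}\label{mass}
\rho^{-1}\int u^3f_\ep\to c_3\sum_it_if(\xi_i^0).
\end{equation}
Moreover, $\ep\rho^{-2}\int\chi_iu^2\to c_3^2\Lambda t_i^2$.
\end{lem}

\begin{proof}
On $B_i'$ we have $|u^n-U_i^n|\le CU_i^{n-1}|u-U_i|$. By H\"older's
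inequality and \eqref{norms}, $\|u^n-U_i^n\|_{L^1(B_i')}\le C\rho^2$
for $n=2,3$. Since $\delta_i^{-1}U_i^3$ is an approximate identity of
mass $c_3$, we get \eqref{mass}. The second claim follows from
$\int\chi_iU_i^2=16\pi^2\delta_i^2\log\rho^{-1}+O(\rho^2)$ and
\eqref{H2}.
\end{proof}

\subsection{The spectral estimates}
Under stereographic projection, $W\mapsto W/U$ transforms the problem
\begin{equation}\label{limit}
-\Delta W=3\mu U^2W,\qquad W\in\cD(\R^4),
\end{equation}
into $(-\Delta_{\mathbb S^4}+2)f=6\mu f$; see the appendix of
\cite{BE}. Its eigenvalues are therefore $(n+1)(n+2)/6$ with $n\ge0$,
that is, $\frac13,1,2,\dots$. The first eigenspace is spanned by $U$
and the second by $Z_0,\dots,Z_4$. The quotients $Z_\beta/U$ are the
five coordinate functions of $\mathbb S^4$, so that
$3\int_{\R^4}U^2Z_\beta Z_{\beta'}=g_1\delta_{\beta\beta'}$.

We say that a bounded family $f$ in $H^1_0(\Om)$ has \emph{profile}
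$(f^1,\dots,f^m)$ if $f^{(i)}\rightharpoonup f^i$ in $\cD(\R^4)$ for
each $i$. If $f$ and $g$ have profiles, then
\begin{equation}\label{Dlim}
D(f,g)\to3\sum_i\int_{\R^4}U^2f^ig^i.
\end{equation}
Indeed, $\|u^2-\sum_iU_i^2\|_2\to0$ by \eqref{decay} and \eqref{norms},
and $\int U_i^2fg=\int_{\R^4}U^2f^{(i)}g^{(i)}$. The last integral
converges by Rellich's theorem on a large ball and H\"older's
inequality outside it.

The eigenvalue limits in the next lemma are a case of
\cite[Theorem~1.2]{YZ}. We include the short proof.

\begin{lem}\label{L:spectrum}
We have $\mu_\ell\to\frac13$ for $\ell\le m$, $\mu_\ell\to1$ for
$m<\ell\le6m$, and $\mu_{6m+1}\to2$. If $w_\ell$ has profile
$(W^1,\dots,W^m)$ along a sequence, then $w_\ell^{(i)}\to W^i$ in
$C^1_\loc(\R^4)$ and
\begin{equation}\label{sup}
\rho\|w_\ell\|_\infty\to
\mathfrak n_\ell:=\max_i\,t_i^{-1}\|W^i\|_{L^\infty(\R^4)}\in(0,\infty).
\end{equation}
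\end{lem}

\begin{proof}
Let $\mu_1^0\le\mu_2^0\le\cdots$ be the eigenvalues of the direct sum
of $m$ copies of \eqref{limit}. For
$\varphi^1,\dots,\varphi^m\in C_c^\infty(\R^4)$, the function
$f=\sum_i\delta_i^{-1}\varphi^i((\cdot-\xi_i)/\delta_i)$ has profile
$(\varphi^i)_i$, and $\|f\|^2=\sum_i\int_{\R^4}|\nabla\varphi^i|^2$ for
small $\ep$. By \eqref{Dlim}, density and the min--max principle,
$\limsup\mu_\ell\le\mu_\ell^0$.

Hence any sequence has a subsequence along which $\mu_1,\dots,\mu_\ell$
converge and $w_1,\dots,w_\ell$ have profiles. We have
\[
-\Delta w_j^{(i)}=\mu_j\big(3(u^{(i)})^2+\ep\delta_i^2\big)w_j^{(i)}
\]
on each fixed ball, where $u^{(i)}$ is bounded and tends to $U$ in
$L^4$. So the profiles are eigenfunctions of the direct sum, with
eigenvalues $\lim\mu_j$, and the convergence holds in $C^1_\loc$ by
(E3). The profiles are orthonormal by \eqref{Dlim}, which forces
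$\lim\mu_\ell\ge\mu_\ell^0$. Thus $\mu_\ell\to\mu_\ell^0$.

By Lemma~\ref{L:point}, $\rho|w_\ell|\le C$ in $\Om$ and
$\rho|w_\ell|\le C/R$ outside $\bigcup_iB(\xi_i,R\delta_i)$. With the
local convergence, this gives \eqref{sup}.
\end{proof}

The next proposition reduces both clusters to finite dimensions.

\begin{Prop}\label{P:red}
Let $\lambda\in\{\frac13,1\}$ and $I=\{\ell:\mu_\ell\to\lambda\}$.
Suppose that $\#I$ functions $T_\alpha\in C_c^\infty(\Om)$ are bounded
in $H^1_0(\Om)$, have profiles, and satisfy
\[
D(T_\alpha,T_\gamma)\to g\,\delta_{\alpha\gamma},\qquad
\|L_\lambda T_\alpha\|_2\le C\rho_\alpha,
\]
where $g>0$ and $\rho_\alpha\in\{\rho,\rho^2\}$. Define
\[
Y_\alpha=\cR_\lambda(3\lambda u^2T_\alpha),\qquad
\psi_\alpha=T_\alpha-Y_\alpha,\qquad
K_{\alpha\gamma}=3\lambda\int u^2T_\alpha\psi_\gamma.
\]
Then $K$ is symmetric and
\begin{equation}\label{psi}
\psi_\alpha=\cR_\lambda L_\lambda T_\alpha,\qquad
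\|\psi_\alpha\|_{H^2(\Om)}\le C\rho_\alpha,\qquad
L_\lambda Y_\alpha=3\lambda u^2\psi_\alpha.
\end{equation}
For each $\ell\in I$ there is a vector $s=s^\ell$ such that, with
$[s]=\sum_\gamma\rho_\gamma|s_\gamma|$,
\begin{gather}
\Big\|w_\ell-\sum_\gamma s_\gamma Y_\gamma\Big\|\le C\rho^{1/2}[s],
\label{approx}\\
(\mu_\ell-\lambda)\big(g\,s_\alpha+o(1)\big)
=(Ks)_\alpha+O\big(\rho^{1/2}\rho_\alpha[s]\big).\label{system}
\end{gather}
Along an admissible sequence the vectors $s^\ell$ converge,
$g\,s^\ell\cdot s^j\to\delta_{\ell j}$, and $w_\ell$ has the same
profile as $\sum_\gamma s_\gamma T_\gamma$.
\end{Prop}

\begin{proof}
The identities in \eqref{psi} follow from the definitions, and the
bound follows from (E2). The matrix $K$ is symmetric because
$\cR_\lambda$ is. Since $H^2(\Om)\subset L^8(\Om)$, \eqref{norms} gives
\[
\|L_\lambda Y_\alpha\|_{4/3}\le C\|u^2\|_{8/5}\|\psi_\alpha\|_8
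\le C\rho^{1/2}\rho_\alpha.
\]
Let $E$ be the $D$-orthogonal projection onto the span of the $w_\ell$
with $\ell\in I$. By Lemma~\ref{L:spectrum},
$|1-\lambda/\mu_\ell|\ge\frac13$ for $\ell\notin I$. Hence, for
$f=\sum_\ell f_\ell w_\ell\in H^1_0(\Om)$,
\[
\|f-Ef\|^2=\sum_{\ell\notin I}\mu_\ell f_\ell^2
\le9\sum_\ell(1-\lambda/\mu_\ell)^2\mu_\ell f_\ell^2
=9\|L_\lambda f\|_{H^{-1}}^2.
\]
As $L^{4/3}\subset H^{-1}$, the functions $e_\alpha=EY_\alpha-Y_\alpha$
satisfy $\|e_\alpha\|\le C\rho^{1/2}\rho_\alpha$. In particular
$\|EY_\alpha-T_\alpha\|\to0$, so
$D(EY_\alpha,EY_\gamma)\to g\,\delta_{\alpha\gamma}$, and the
$EY_\alpha$ form a basis of the range of $E$.

Write $w_\ell=\sum_\gamma s_\gamma(Y_\gamma+e_\gamma)$. Then
\eqref{approx} holds, $g\,s^\ell\cdot s^j\to\delta_{\ell j}$, and
$\|w_\ell-\sum_\gamma s_\gamma T_\gamma\|\to0$. Consequently
$D(w_\ell,T_\alpha)=g\,s_\alpha+o(1)$, and by \eqref{Dlim} the vector
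$s$ converges along admissible sequences. Finally,
\[
(\mu_\ell-\lambda)D(w_\ell,T_\alpha)=\int T_\alpha L_\lambda w_\ell
=\sum_\gamma s_\gamma\Big(K_{\alpha\gamma}
+\int e_\gamma L_\lambda T_\alpha\Big),
\]
and the last integral is $O(\rho^{1/2}\rho_\gamma\rho_\alpha)$. This is
\eqref{system}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}
Here we take $\lambda=\frac13$ and $T_i=\chi_iu$. By \eqref{decay} we
have $|\nabla T_i|\le C\rho r^{-3}$, so $T_i$ is bounded in
$H^1_0(\Om)$. Its profile is $U$ in the $i$-th place and zero in the
others. Since $L_{1/3}u=\frac23\ep u$, we have
$|L_{1/3}T_i|\le C(\ep u+\rho)$. By \eqref{norms} and \eqref{Dlim},
Proposition~\ref{P:red} applies with $\rho_i=\rho$ and $g=g_0$.

\begin{lem}\label{L:amp}
We have $\rho^{-1}Y_j\to c_3t_jG_j$ in distributions on $\Om$, and
$\rho^{-2}K\to c_3^2\cA_1$.
\end{lem}

\begin{proof}
For $\varphi\in C_c^\infty(\Om)$ we have
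$\int Y_j\varphi=\int u^3\chi_j\cR_{1/3}\varphi$, so the first claim
follows from (E2) and \eqref{mass}.

Let $i\ne j$. On $B_i'$ we have $\psi_j=-Y_j$ and
$-\Delta\psi_j=\frac\ep3\psi_j$. By \eqref{psi} and (E3),
$\rho^{-1}\psi_j\to-c_3t_jG_j$ in $C^1_\loc(B_i')$. Hence \eqref{mass}
gives
\[
\rho^{-2}K_{ij}=\rho^{-2}\int u^3\chi_i\psi_j
\to-c_3^2t_it_jG(\xi_i^0,\xi_j^0)=c_3^2(\cA_1)_{ij}.
\]
The diagonal is determined by the column sums. We have
$\sum_iK_{ij}=\int u^3\psi_j+O(\rho^4)$, and by \eqref{psi} and
\eqref{norms},
\[
\int u^3\psi_j=\int uL_{1/3}Y_j=\frac{2\ep}3\int uY_j
=\frac{2\ep}3\int\chi_ju^2+O(\ep\rho^2).
\]
By Lemma~\ref{L:mass},
$\rho^{-2}\sum_iK_{ij}\to\frac23c_3^2\Lambda t_j^2
=c_3^2\sum_i(\cA_1)_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemma~\ref{L:matrix} gives $\sigma_1>0$. Along an admissible sequence
let $b_\ell=\lim s^\ell$, so that
$g_0\,b_\ell\cdot b_j=\delta_{\ell j}$. Dividing \eqref{system} by
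$c_3^2\rho^2$, we get
\[
\frac{\mu_\ell-\frac13}{4\pi^2\rho^2}\,\big(b_\ell+o(1)\big)
=\cA_1b_\ell+o(1).
\]
So the quotient converges to an eigenvalue of $\cA_1$ with eigenvector
$b_\ell$. We now conclude as in \cite{CKL}. The $b_\ell$ form a basis
and the limits are nondecreasing in $\ell$, so the $\ell$-th limit is
$\sigma_\ell$. This value does not depend on the sequence, so the
expansion holds for the whole family.

The local limits follow from Proposition~\ref{P:red} and
Lemma~\ref{L:spectrum}. By \eqref{approx},
$\rho^{-1}(w_\ell-\sum_js_jY_j)\to0$ in $H^1_0(\Om)$. Also
$\rho^{-1}Y_j=\rho^{-1}(T_j-\psi_j)$ is bounded in $L^2_\loc(\Om')$.
Lemma~\ref{L:amp} and (E3), applied to \eqref{EP}, now give the limit
on $\Om'$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S4}
In the rest of the paper $\lambda=1$, $L=L_1$ and $\cR=\cR_1$. The
indices $\alpha,\gamma$ run over the $5m$ pairs $i\beta$ with
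$1\le i\le m$ and $0\le\beta\le4$. The letters $k,h$ run from $1$
to~$4$.

\subsection{Dilation and translation directions}
Let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis of $\R^4$,
and define
\[
X_{i0}=\chi_i\,(x-\xi_i),\qquad X_{ik}=\delta_i\chi_i\mathbf e_k,\qquad
A_\alpha f=X_\alpha\cdot\nabla f+\tfrac14(\dv X_\alpha)f,\qquad
T_\alpha=-A_\alpha u.
\]
Put $\rho_{i0}=\rho$ and $\rho_{ik}=\rho^2$. The function $T_{i\beta}$
is supported in $B_i'$. On $B_i$ we have
$T_{i0}=-u-(x-\xi_i)\cdot\nabla u$ and $T_{ik}=-\delta_i\partial_ku$.
Differentiating \eqref{BN} and using \eqref{decay}, we find
\begin{equation}\label{LT}
LT_{i0}=-2\ep u\ \text{ and }\ LT_{ik}=0\ \text{ in }B_i,\qquad
|LT_{i\beta}|\le C\rho_{i\beta}\ \text{ in }B_i'\setminus B_i.
\end{equation}
Thus $\|LT_\alpha\|_2\le C\rho_\alpha$ by \eqref{norms}. By
\eqref{decay} we also have $|\nabla T_\alpha|\le C\rho r^{-3}$, so
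$T_\alpha$ is bounded in $H^1_0(\Om)$. Since $u^{(i)}\to U$ in
distributions, the profile of $T_{i\beta}$ is $Z_\beta$ in the $i$-th
place and zero in the others. Hence Proposition~\ref{P:red} applies
with $g=g_1$, and it defines $Y_\alpha$, $\psi_\alpha$ and $K$.

\begin{lem}\label{L:exact}
The following identities hold for each small $\ep$:
\begin{equation}\label{exact}
K_{\alpha\gamma}=\int u^3A_\alpha\psi_\gamma,\qquad
\int u^3\psi_\gamma=0.
\end{equation}
Moreover, in distributions on $\Om$,
\begin{equation}\label{outer}
\frac u\rho\to c_3\sum_nt_nG_n,\qquad
\frac{Y_{j0}}\rho\to c_3t_jG_j,\qquad
\frac{Y_{jh}}{\rho^2}\to c_3t_j^2\,\partial_{y_h}G(\cdot,\xi_j^0).
\end{equation}
\end{lem}

\begin{proof}
We have $3u^2T_\alpha=-\dv(u^3X_\alpha)+\frac14(\dv X_\alpha)u^3$.
Integration by parts gives
\begin{equation}\label{parts}
3\int u^2T_\alpha f=\int u^3A_\alpha f\qquad\text{for }f\in H^1(\Om).
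\end{equation}
The choice $f=\psi_\gamma$ gives the formula for $K$. The choice $f=u$
gives $3\int u^3T_\alpha=-\int u^3T_\alpha$, so $\int u^3T_\alpha=0$.
Since $\cR(u^3)=u$, also $\int u^3Y_\alpha=3\int u^3T_\alpha=0$. This
proves \eqref{exact}.

For $\varphi\in C_c^\infty(\Om)$ we have
$\int u\varphi=\int u^3\cR\varphi$ and, by \eqref{parts},
$\int Y_\alpha\varphi=\int u^3A_\alpha\cR\varphi$. Now \eqref{outer}
follows from (E2) and \eqref{mass}.
\end{proof}

\subsection{The interaction matrix}
The next lemma is the key step. It computes the action of $K$ on the
common dilation.

\begin{lem}\label{L:sum}
For all $j$ and $h$,
\[
\sum_iK_{i0,j0}=16\pi^2\ep\,\delta_j^2+O(\rho^3),\qquad
\sum_iK_{i0,jh}=O(\rho^4).
\]
\end{lem}

\begin{proof}
We subtract the second identity in \eqref{exact} from the sum of the
first. Since $u^3=O(\rho^3)$ outside $\bigcup_iB_i$, this gives
\[
\sum_iK_{i0,\gamma}
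=\int u^3\Big(\sum_iA_{i0}\psi_\gamma-\psi_\gamma\Big)
=\sum_i\int_{B_i}u^3\,(x-\xi_i)\cdot\nabla\psi_\gamma
+O(\rho^3\rho_\gamma).
\]
The function $\Phi_i=-\delta_iU_i^2/\sqrt2$ satisfies
$\nabla\Phi_i=U_i^3\,(x-\xi_i)$. By \eqref{norms},
$\|\Phi_i\|_{4/3}\le C\rho^2$ and
\[
\big\|u^3\,(x-\xi_i)-\nabla\Phi_i\big\|_{L^{4/3}(B_i)}
\le C\big\||x-\xi_i|\,U_i^2\big\|_2\,\|u-U_i\|_{L^4(B_i)}\le C\rho^2.
\]
Outside $B_i$, both $\Phi_i$ and $\nabla\Phi_i$ are $O(\rho^3)$. By
\eqref{psi}, $\|\psi_\gamma\|_{W^{1,4}(\Om)}\le C\rho_\gamma$ and
$-\Delta\psi_\gamma=LT_\gamma+\ep\psi_\gamma$. Therefore
\begin{align*}
\sum_iK_{i0,\gamma}
&=\sum_i\int\nabla(\chi_i\Phi_i)\cdot\nabla\psi_\gamma
+O(\rho^2\rho_\gamma)\\
&=\sum_i\int\chi_i\Phi_i\,(LT_\gamma+\ep\psi_\gamma)
+O(\rho^2\rho_\gamma)
=\sum_i\int_{B_i}\Phi_i\,LT_\gamma+O(\rho^2\rho_\gamma).
\end{align*}
By \eqref{LT}, the last sum vanishes when $\gamma=jh$. When $\gamma=j0$
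it equals
\[
\sqrt2\,\ep\,\delta_j\int_{B_j}U_j^2u
=\sqrt2\,\ep\,\delta_j\big(c_3\delta_j+O(\rho^2)\big)
=16\pi^2\ep\,\delta_j^2+O(\rho^3).\qedhere
\]
\end{proof}

For the individual entries of $K$, the leading order is enough.

\begin{lem}\label{L:entries}
We have
\[
\frac{K_{i0,j0}}{\rho^2}\to c_3^2\,\cS_{ij},\qquad
\frac{K_{i0,jh}}{\rho^3}\to-c_3^2\,t_i\cP_{i,(j,h)},\qquad
\frac{K_{ik,jh}}{\rho^4}\to-c_3^2\,(\cQ_4)_{(i,k),(j,h)},
\]
and, for each $j$,
\begin{equation}\label{balance}
\sum_{n\ne j}t_n\nabla_xG(\xi_j^0,\xi_n^0)
=\frac{t_j}2\,\nabla\tau(\xi_j^0).
\end{equation}
\end{lem}

\begin{proof}
Let $i\ne j$. On $B_i'$ we have $\psi_{j0}=-Y_{j0}$ and
$-\Delta\psi_{j0}=\ep\psi_{j0}$. By \eqref{outer} and (E3),
$\rho^{-1}\psi_{j0}\to-c_3t_jG_j$ in $C^1_\loc(B_i')$. Then
\eqref{exact} and \eqref{mass} give the first limit for $i\ne j$. The
case $i=j$ follows, since $\sum_iK_{i0,j0}=o(\rho^2)$ by
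Lemma~\ref{L:sum} and $\sum_i\cS_{ij}=0$.

By \eqref{LT} and (E2), $\rho^{-2}\psi_{jh}$ is bounded in
$W^{2,5}(\Om)$. By \eqref{outer},
$\rho^{-2}\psi_{jh}=-\rho^{-2}(A_{jh}u+Y_{jh})$ converges in
distributions. Hence it converges in $C^1(\overline\Om)$, to a limit
which we call $-c_3F$. From \eqref{outer} we read off
\[
F(x)=
\begin{cases}
t_j^2\,\partial_{y_h}G(x,\xi_j^0),&x\in B_i,\ i\ne j,\\[1mm]
-t_j^2\,(\partial_{x_h}+\partial_{y_h})H(x,\xi_j^0)
+t_j\sum_{n\ne j}t_n\,\partial_{x_h}G(x,\xi_n^0),&x\in B_j,
\end{cases}
\]
because $\partial_{x_h}+\partial_{y_h}$ annihilates the singular part
of $G$. Applying \eqref{mass} to the two identities in \eqref{exact},
we obtain
\[
\frac{K_{i0,jh}}{\rho^3}\to-c_3^2t_iF(\xi_i^0),\qquad
\frac{K_{ik,jh}}{\rho^4}\to-c_3^2t_i^2\,\partial_kF(\xi_i^0),\qquad
\sum_it_iF(\xi_i^0)=0.
\]
By the symmetry of $H$, on the diagonal $x=y$ we have
\[
(\partial_{x_h}+\partial_{y_h})H=\partial_h\tau,\qquad
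\partial_{x_k}(\partial_{x_h}+\partial_{y_h})H=\tfrac12\partial_{kh}\tau.
\]
The second formula gives
$t_i^2\partial_kF(\xi_i^0)=(\cQ_4)_{(i,k),(j,h)}$. The first, with the
symmetry of $G$, turns $\sum_it_iF(\xi_i^0)=0$ into \eqref{balance}.
Finally, \eqref{balance} gives
$F(\xi_j^0)=-\frac12t_j^2\partial_h\tau(\xi_j^0)$, so that
$F(\xi_i^0)=\cP_{i,(j,h)}$ for all $i$.
\end{proof}

\subsection{Separation of translations and dilations}
Fix an admissible sequence and an index $m<\ell\le6m$. Split the vector
of Proposition~\ref{P:red} as $s^\ell=(b,p)$, where
$b=(s_{i0})\in\R^m$ and $p=(s_{ik})\in\R^{4m}$. Let $(b_\ell,p_\ell)$
be its limit, and put
\[
\theta=\frac{\mu_\ell-1}{20\pi^2\rho^2}.
\]

\begin{Prop}\label{P:dich}
Exactly one of the following holds.
\begin{itemize}
\item[(i)] $p_\ell\ne0$ and $b_\ell=0$. In this case
$\rho^{-1}D_tb\to\cN^\dagger\cP p_\ell$, and $\rho^{-2}\theta\to-\nu$
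for a number $\nu$ with $\cB_4p_\ell=\nu p_\ell$.
\item[(ii)] $p_\ell=0$ and $b_\ell\ne0$. In this case $\theta\to\kappa$
for a number $\kappa\ge0$ with $\cS b_\ell=\kappa b_\ell$. If
$\kappa=0$, then $\theta/\ep\to1/(8\pi^2m)$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\omega=|b|+\rho$, so that $[s]\le C\rho\,\omega$. Divide
\eqref{system} by $c_3^2\rho^2$. The error term becomes
$O(\rho^{1/2}\omega)$ in the rows $i0$ and $O(\rho^{3/2}\omega)$ in the
rows $ik$. Lemma~\ref{L:entries} and the symmetry of $K$ give
\begin{align}
\theta\,\big(b+o(1)\big)
&=D_t\big(\cN D_tb-\rho\,\cP p\big)+o(\omega),\label{row0}\\
\theta\,\big(p+o(1)\big)
&=-\rho\,\big(\cP^TD_tb+\rho\,\cQ_4p+o(\omega)\big).\label{rowk}
\end{align}
If instead we add the rows $i0$ and use Lemma~\ref{L:sum} and
\eqref{small}, we get
\begin{equation}\label{rowsum}
\theta\,\big(\one\cdot b+o(1)\big)
=\frac\ep{8\pi^2}\big(t\cdot D_tb+o(\omega)\big).
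\end{equation}

Suppose that $p_\ell\ne0$. Then \eqref{rowk} gives
$\theta=O(\rho\,\omega)=o(\ep\omega)$. So \eqref{row0} and
\eqref{rowsum} reduce to
\[
\cN D_tb=\rho\,\cP p+o(\omega),\qquad t\cdot D_tb=o(\omega).
\]
Since $\cN^\dagger\cN+tt^T=I_m$, it follows that
$D_tb=\rho\,\cN^\dagger\cP p+o(\omega)$. Hence $\omega=O(\rho)$,
$b_\ell=0$ and $\rho^{-1}D_tb\to\cN^\dagger\cP p_\ell$. Now
\eqref{rowk} becomes
$\rho^{-2}\theta\,(p_\ell+o(1))=-\cB_4p_\ell+o(1)$, which proves (i).

Suppose that $p_\ell=0$. Then $g_1|b_\ell|^2=1$, and \eqref{row0}
becomes $\theta\,(b_\ell+o(1))=\cS b_\ell+o(1)$. So $\theta\to\kappa$
with $\cS b_\ell=\kappa b_\ell$, and $\kappa\ge0$ by
Lemma~\ref{L:matrix}. If $\kappa=0$, then $b_\ell=c\one$ with $c\ne0$.
As $|t|=1$, \eqref{rowsum} then reads
$\theta\,(mc+o(1))=\frac\ep{8\pi^2}(c+o(1))$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
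The vectors $(b_\ell,p_\ell)$, $m<\ell\le6m$, form an orthogonal basis
of $\R^m\times\R^{4m}$, and each of them lies in one of the two
factors. So (i) holds for exactly $4m$ indices and (ii) for exactly
$m$. In case (i) we have $\theta=O(\rho^2)=o(\ep)$. In case (ii) we
have $\theta\ge c\,\ep$ for some $c>0$. Since the $\mu_\ell$ are
ordered,
\begin{equation}\label{order}
\text{(i) holds for }m+1\le\ell\le5m,\qquad
\text{(ii) holds for }5m+1\le\ell\le6m.
\end{equation}

Let $m+1\le\ell\le5m$. By Proposition~\ref{P:red} and
Lemma~\ref{L:spectrum}, $w_\ell^{(i)}\to\sum_kp_{\ell,ik}Z_k$ weakly in
$\cD(\R^4)$ and in $C^1_\loc(\R^4)$. We divide by
$\delta_i\|w_\ell\|_\infty$, which tends to $t_i\mathfrak n_\ell$ by
\eqref{sup}. This gives the stated limit, with
\begin{equation}\label{coeff}
a_{\ell,i,k}=\frac{p_{\ell,ik}}{t_i\mathfrak n_\ell},\qquad
d_\ell=\frac{p_\ell}{\mathfrak n_\ell}.
\end{equation}
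The $p_\ell$ form an orthogonal basis of $\R^{4m}$, and hence so do the
$d_\ell$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S5}
Let $m+1\le\ell\le5m$. By \eqref{order} and
Proposition~\ref{P:dich}(i) we have $b=O(\rho)$, so $[s]=O(\rho^2)$.
Then \eqref{approx} gives
\[
\frac{w_\ell}{\rho^2}=\sum_i\frac{b_i}\rho\,\frac{Y_{i0}}\rho
+\sum_{i,k}p_{ik}\frac{Y_{ik}}{\rho^2}+O(\rho^{1/2})
\quad\text{in }H^1_0(\Om).
\]
Each $Y_\alpha/\rho_\alpha=(T_\alpha-\psi_\alpha)/\rho_\alpha$ is
bounded in $L^2_\loc(\Om')$, by \eqref{decay} and \eqref{psi}. From
\eqref{outer}, Proposition~\ref{P:dich}(i) and (E3) applied to
\eqref{EP}, we conclude that
\[
\frac{w_\ell}{\rho^2}\to c_3\Big[\sum_i(\cN^\dagger\cP p_\ell)_i\,G_i
+\sum_{i,k}t_i^2p_{\ell,ik}\,\partial_{y_k}G(\cdot,\xi_i^0)\Big]
\quad\text{in }C^1_\loc(\Om').
\]
Dividing by $\rho\|w_\ell\|_\infty\to\mathfrak n_\ell$ and using
\eqref{coeff} gives the limit of $\rho^{-3}v_\ell$. The relation
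$t^T\cN^\dagger\cP d_\ell=0$ holds because $\cN^\dagger$ is symmetric
and $\cN^\dagger t=0$. \qed

\section{Proof of Theorem~\ref{T4}}\label{S6}
Let $m+1\le\ell\le5m$. By Proposition~\ref{P:dich}(i) and
\eqref{coeff}, the quotient $(1-\mu_\ell)/(20\pi^2\rho^4)$ converges
along each admissible sequence to an eigenvalue of $\cB_4$ with
eigenvector $d_\ell$. The $d_\ell$ form a basis and the limits are
nonincreasing in $\ell$. So the limit is $\nu_\ell$, whatever the
sequence, and the expansion follows.

The statements about $\Lambda$ come from a finite-dimensional
computation, the same as in \cite[Section~6]{CYZ}. Let $\partial_{jh}$
denote differentiation in the $h$-th coordinate of $\xi_j$, at
$\bm\xi^0$. The perturbation formulas for a simple eigenvalue are
\[
\partial_{jh}\Lambda=t^T(\partial_{jh}M)t,\qquad
\partial_{ik}\partial_{jh}\Lambda=t^T(\partial_{ik}\partial_{jh}M)t
-2\,t^T(\partial_{ik}M)\,\cN^\dagger(\partial_{jh}M)\,t.
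\]
From the definition of $M$,
\[
\big((\partial_{jh}M)t\big)_i=
\begin{cases}
-t_j\,\partial_{y_h}G(\xi_i^0,\xi_j^0),&i\ne j,\\
t_j\,\partial_h\tau(\xi_j^0)
-\sum_{n\ne j}t_n\,\partial_{x_h}G(\xi_j^0,\xi_n^0),&i=j.
\end{cases}
\]
By \eqref{balance}, this vector is orthogonal to $t$, and its product
with $-t_j$ is the column $(j,h)$ of $\cP$. In particular
$\nabla\Lambda(\bm\xi^0)=0$. Differentiating $M$ twice gives
$(\cQ_4)_{(i,k),(j,h)}=-\frac12t_it_j\,t^T(\partial_{ik}\partial_{jh}M)t$.
Therefore
\[
-\tfrac12\mathsf D\,D^2\Lambda(\bm\xi^0)\,\mathsf D
=\cQ_4+\cP^T\cN^\dagger\cP=\cB_4,
\]
as claimed. \qed

\section{Dilation eigenvalues and Morse indices}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $5m+1\le\ell\le6m$. By \eqref{order}, case (ii) of
Proposition~\ref{P:dich} holds. Proposition~\ref{P:red} and
Lemma~\ref{L:spectrum} give $w_\ell^{(i)}\to b_{\ell,i}Z_0$ in both
senses, with $g_1\,b_\ell\cdot b_{\ell'}=\delta_{\ell\ell'}$. Thus the
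$b_\ell$ are a basis of eigenvectors of $\cS$. By the ordering, the
limits of $\theta$ are $0,\kappa_1,\dots,\kappa_{m-1}$ in turn. For
$\ell=5m+1$ we get $b_\ell=\pm\one/\sqrt{mg_1}$ and
\[
\frac{\mu_{5m+1}-1}{\ep\rho^2}=20\pi^2\,\frac\theta\ep
\to\frac{20\pi^2}{8\pi^2m}=\frac5{2m}.
\]
The limits for the eigenvalues do not depend on the admissible
sequence, so they hold for the whole family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C6}]
For small $\ep$ we have $\mu_m<1<\mu_{5m+1}$, by Theorems~\ref{T1}
and~\ref{T5}. By Theorem~\ref{T4} and Sylvester's law of inertia,
$n_-$ of the numbers $\nu_\ell$ are positive, $n_0$ are zero, and the
others are negative. Moreover $\mu_\ell<1$ when $\nu_\ell>0$, and
$\mu_\ell>1$ when $\nu_\ell<0$. The inequalities follow by counting.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR}
A. Bahri, Y. Y. Li and O. Rey,
\emph{On a variational problem with lack of compactness: the topological
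effect of the critical points at infinity},
Calc. Var. Partial Differential Equations \textbf{3} (1995), 67--93.

\bibitem{BE}
G. Bianchi and H. Egnell,
\emph{A note on the Sobolev inequality},
J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{BN}
H. Brezis and L. Nirenberg,
\emph{Positive solutions of nonlinear elliptic equations involving
critical Sobolev exponents},
Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{CKL}
W. Choi, S. Kim and K.-A. Lee,
\emph{Qualitative properties of multi-bubble solutions for nonlinear
elliptic equations involving critical exponents},
Adv. Math. \textbf{298} (2016), 484--533.

\bibitem{CYZ}
S. Cingolani, M. Yang and S. Zhao,
\emph{Fine spectral analysis of concentrating solutions to
Brezis--Nirenberg problem in dimension $4$},
preprint, arXiv:2611.22775, 2026.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
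Classics in Mathematics, Springer, Berlin, 2001.

\bibitem{GGOS}
F. Gladiali, M. Grossi, H. Ohtsuka and T. Suzuki,
\emph{Morse indices of multiple blow-up solutions to the two-dimensional
Gel'fand problem},
Comm. Partial Differential Equations \textbf{39} (2014), 2028--2063.

\bibitem{GP}
M. Grossi and F. Pacella,
\emph{On an eigenvalue problem related to the critical exponent},
Math. Z. \textbf{250} (2005), 225--256.

\bibitem{Han}
Z.-C. Han,
\emph{Asymptotic approach to singular solutions for nonlinear elliptic
equations involving critical Sobolev exponent},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{8} (1991), 159--174.

\bibitem{HS}
B. Helffer and J. Sj\"ostrand,
\emph{Multiple wells in the semi-classical limit I},
Comm. Partial Differential Equations \textbf{9} (1984), 337--408.

\bibitem{KL}
T. K\"onig and P. Laurain,
\emph{Fine multibubble analysis in the higher-dimensional
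Brezis--Nirenberg problem},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{41} (2024),
1239--1287; corrigendum, ibid. \textbf{43} (2026), 749--758.

\bibitem{MP}
M. Musso and A. Pistoia,
\emph{Multispike solutions for a nonlinear elliptic problem involving the
critical Sobolev exponent},
Indiana Univ. Math. J. \textbf{51} (2002), 541--579.

\bibitem{PRV}
A. Pistoia, G. M. Rago and G. Vaira,
\emph{Multi-bubble solutions for the Brezis--Nirenberg problem in four
dimensions},
Calc. Var. Partial Differential Equations \textbf{65} (2026), Paper No.~37.

\bibitem{PR}
A. Pistoia and S. Rocci,
\emph{The Brezis--Nirenberg problem in 4D},
Discrete Contin. Dyn. Syst. Ser. S \textbf{17} (2024), 1562--1572.

\bibitem{Po}
S. I. Poho\v zaev,
\emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$},
Soviet Math. Dokl. \textbf{6} (1965), 1408--1411.

\bibitem{Rey}
O. Rey,
\emph{Proof of two conjectures of H. Brezis and L. A. Peletier},
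Manuscripta Math. \textbf{65} (1989), 19--37.

\bibitem{Sc}
R. Schoen,
\emph{Analytic aspects of the harmonic map problem},
in: Seminar on Nonlinear Partial Differential Equations,
Math. Sci. Res. Inst. Publ. \textbf{2}, Springer, New York, 1984,
pp.~321--358.

\bibitem{Ta}
F. Takahashi,
\emph{An eigenvalue problem related to blowing-up solutions for a
semilinear elliptic equation with the critical Sobolev exponent},
Discrete Contin. Dyn. Syst. Ser. S \textbf{4} (2011), 907--922.

\bibitem{YZ}
M. Yang and S. Zhao,
\emph{Spectral analysis of multi-bubble solutions to the
Brezis--Nirenberg problem},
preprint, arXiv:2610.27752, 2026.

\end{thebibliography}
\end{document}
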